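\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{The exact range of the observable structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Pers}{\mathbf{Pers}}
\newcommand{\Ob}{\mathbf{Ob}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\inter}{\mathrm{d_i}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\colim}{colim}

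\begin{document}

\begin{abstract}
Chazal, Crawley-Boevey and de Silva proved that, in the observable category, a q-tame persistence module over the real line is a direct sum of interval modules and is determined by its persistence diagram. We find the exact range of both statements. Allowing arbitrary cardinals as multiplicities, we characterize the diagrams which force an interval decomposition, and the diagrams which determine the module. Both classes are strictly larger than the q-tame class. Every diagram outside the first class belongs to a module which is not a direct sum of indecomposables of any kind. We also show that no additive refinement of the diagram is a complete invariant, even for countable-dimensional modules whose diagram has a single accumulation point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Diagrams and decompositions}

A finite sequence of linear maps
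\[
V_0 \to V_1 \to \dots \to V_n
\]
splits into interval modules, whatever the dimensions of the spaces. The summands can be counted using images and kernels. For a persistence module indexed by the real line the counting still makes sense, and produces a persistence diagram~\cite{CSGO}, but the splitting may not exist.

Chazal, Crawley-Boevey and de Silva~\cite{CCS} restored the link between the two for \emph{q-tame} modules, those in which $V_s \to V_t$ has finite rank whenever $s<t$. In their observable category, such a module is a direct sum of interval modules, and its diagram is a complete invariant. They also showed by example that each conclusion can fail for other modules.

Schmahl~\cite{Schmahl} later obtained sum and product decompositions of semicontinuous q-tame modules. Bauer, Gusel and Scoccola~\cite{BGS}, building on Botnan and Crawley-Boevey~\cite{BCB}, treated q-tame modules in several parameters: observably, these are sums of indecomposables, and two of them at interleaving distance zero are isomorphic. All of these results assume finite ranks. Infinite ranks are allowed in \cite[Theorem~1.2]{CB} and \cite[Theorem~3.2]{CCS}, which instead impose descending chain conditions on images and kernels.

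Here we make no assumption on the modules, and answer three questions.
\begin{itemize}
\item Which diagrams force an observable interval decomposition?
\item Which diagrams determine the module in the observable category?
\item Can further multiplicities be added to the diagram so as to make it a complete invariant in general?
\end{itemize}

\subsection{Basic definitions}

Fix a field $\kk$. A \emph{persistence module} $V$ is a functor from $(\R,\le)$ to vector spaces, with structure maps $\rho_{ts}: V_s \to V_t$. It is \emph{ephemeral} if $\rho_{ts}=0$ for all $s<t$. The \emph{observable category} $\Ob$ is the Serre quotient of the category $\Pers$ of persistence modules by the ephemeral ones. Modules isomorphic in $\Ob$ are called \emph{ob-isomorphic}; their interleaving distance $\inter$ is zero.

Put $\overline V_t = \colim_{s<t} V_s$. By \cite[\S2.2, \S3.2]{CCS}, this defines a functor $\Ob\to\Pers$, the map $\overline V \to V$ is a natural isomorphism in $\Ob$, and direct sums in $\Ob$ are formed as in $\Pers$. As in~\cite{Schmahl}, we call $V$ \emph{lower semicontinuous}, or \emph{lsc}, if $\overline V\to V$ is an isomorphism in $\Pers$. Every $\overline V$ is lsc. Hence $\Ob$ is equivalent to the full subcategory of lsc modules. Since filtered colimits are exact, this subcategory is closed under direct sums, summands, cokernels and extensions.

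Let
\[
\HH=\{(p,q) \mid -\infty\le p<q\le+\infty\},
\]
with the topology and the coordinatewise partial order inherited from $[-\infty,+\infty]^2$. We say that $(p',q')$ is \emph{nested in} $(p,q)$ if $p<p'$ and $q'<q$. Two points are incomparable exactly when one is nested in the other.

For $x=(p,q)\in\HH$, the \emph{bar} $\kk_x$ is the interval module of $(p,q]\cap\R$. Bars are lsc, and every interval module is ob-isomorphic to a bar or to zero. Directly from the definitions,
\begin{equation}
\label{eq:hom}
\End(\kk_x)=\kk, \qquad \Hom(\kk_x,\kk_y)=0 \ \text{ unless } y\le x .
\end{equation}
We say that $V$ \emph{has barcode} $n$, where $n$ is a cardinal-valued function on $\HH$, if $V$ is ob-isomorphic to $\bigoplus_x \kk_x^{(n(x))}$. A module has at most one barcode \cite[Theorem~3.9]{CCS}.

Set $V_{\pm\infty}=0$, and write $K_V(s,r)=\Ker(\rho_{rs})$ for $-\infty\le s<r\le+\infty$. A \emph{rectangle} is a set $R=[a,b]\times[c,d]$ with $-\infty\le a<b<c<d\le+\infty$. It defines a functor and a cardinal
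\[
F_R(V)=\frac{K_V(b,d)}{K_V(b,c)+\rho_{ba}K_V(a,d)}, \qquad \mu_V(R)=\dim F_R(V).
\]
Thus $\mu_V(R)$ counts the summands $0\to\kk\to\kk\to0$ of $V_a\to V_b\to V_c\to V_d$. The \emph{diagram} of $V$ is the function
\[
m_V(x)=\min\big(\mu_V(R) \mid R \text{ is a neighbourhood of $x$ in } \HH\big).
\]
This is the undecorated diagram of \cite{CCS,CSGO}, with multiplicities read as cardinals. Its \emph{support} is the set where it is nonzero. We say that $V$ is \emph{supported in} $S$ if the support of $m_V$ lies in $S$.

\subsection{Beyond q-tame modules}

Let $m$ be the diagram of some module, with support $S$. Call $z\in S$ a \emph{peak} if it has a neighbourhood $N$ such that $y\le z$ for all $y\in S\cap N$. Consider the following conditions, each required for every $z=(p,q)\in S$.
\begin{itemize}
\item[(D1)] No sequence of points of $S$, all nested in $z$, converges in $\HH$ to a point with first coordinate $p$.
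\item[(D2)] No sequence of points of $S$, in all of which $z$ is nested, converges in $\HH$ to a point with second coordinate $q$.
\item[(D3)] If $m(z)$ is uncountable, then $z$ is a peak.
\item[(U)] The point $z$ is a peak, and $\sum_{y\in N\setminus\{z\}} m(y)<m(z)$ for some neighbourhood $N$ of $z$.
\end{itemize}
The next statement gathers Theorems~\ref{thm:decomp}, \ref{thm:converse}, \ref{thm:complete} and~\ref{thm:wild}.

\begin{thm}
\label{thm:main}
Let $m$ be the diagram of an arbitrary persistence module over $\R$.
\begin{enumerate}
\item[(i)] If $m$ satisfies \textup{(D1)--(D3)}, then every module with diagram $m$ is a direct sum of interval modules in $\Ob$. Otherwise, some module with diagram $m$ is not a direct sum of indecomposable objects of $\Ob$.
\item[(ii)] All modules with diagram $m$ are ob-isomorphic if and only if $m$ satisfies \textup{(U)}. In that case they have barcode $m$.
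\end{enumerate}
Moreover, no family of additive cardinal-valued invariants classifies persistence modules up to ob-isomorphism, even when all $V_t$ have countable dimension.
\end{thm}

A q-tame module has discrete support, so it satisfies all four conditions. The theorem therefore contains the structure theorem of~\cite{CCS} for the real line. It also reaches modules to which the chain conditions do not apply.

\begin{exa}
Let $m$ equal $\aleph_0$ on the segment $\{(s,s+1)\mid 0\le s\le 1\}$ and zero elsewhere. This is the diagram of the sum of the bars at the rational points of the segment. No two points of the support are nested, so every module with diagram $m$ has a barcode. None of these modules has the descending chain condition on images, since
\[
\dim\big(\Ima(\rho_{1b})/\Ima(\rho_{1a})\big)=\mu_V([a,b]\times[1,+\infty])\neq0 \qquad (0<a<b<1).
\]
If we add the single point $(0,2)$ with multiplicity one, then (D1) fails, and some module with the new diagram has no barcode.
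\end{exa}

Several of our tools are classical. Exhaustion by finite summands and maximal pure independent families come from the theory of abelian $p$-groups, the latter from Kulikov's basic subgroups; see~\cite{Fuchs}. The Mittag-Leffler condition was used to construct interval summands in~\cite{CB}. The main new step is Proposition~\ref{pro:local}, which attaches a staircase to each vector and uses (D1) and (D2) to split off one bar for each corner.

Section~\ref{sec:diagrams} collects properties of diagrams. Section~\ref{sec:decomposition} proves the decomposition theorem, and Section~\ref{sec:obstructions} its converse. Section~\ref{sec:complete} treats completeness, the interleaving distance and additive invariants.

\section{Diagrams of Arbitrary Modules}
\label{sec:diagrams}

\subsection{Multiplicities}

Given finitely many rectangles, restrict $V$ to a finite set $T$ containing their finite coordinates. The restriction is a direct sum of interval modules; this is the case of \cite[Theorem~1.2]{CB} in which the chain conditions are vacuous. To a summand with first index $b$ and last index $c>b$, assign the cell $[a,b]\times[c,d]$, where $a$ precedes $b$ and $d$ follows $c$ in $T\cup\{\pm\infty\}$. Then $\mu_V(R)$ counts the summands whose cell lies in $R$. It follows that $\mu_V$ is monotone, additive under finite subdivision, and subadditive for finite covers.

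\begin{lem}
\label{lem:basic}
Let $V$ have diagram $m$, with support $S$.
\begin{enumerate}
\item[(a)] Each $x$ has a neighbourhood on which $m\le m(x)$. Hence $S$ is closed, and $m$ attains a maximum on each rectangle.
\item[(b)] Points of $S$ with finite multiplicity are isolated in $S$.
\item[(c)] Each rectangle $R$ contains points $x_1,\dots,x_l$ with $\mu_V(R)\le\sum_i m(x_i)$. In particular, $\mu_V(R)=0$ if $R$ misses $S$.
\item[(d)] If $\inter(V,W)=0$, then $m_W=m$. In particular the diagram is observable.
\item[(e)] If $V$ has barcode $n$, then $m(x)=\min_N\sum_{y\in N}n(y)$, where $N$ runs over the neighbourhoods of $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R_x$ be a rectangle attaining the minimum that defines $m(x)$. If $y\ne x$ is interior to $R_x$, then $x$ and $y$ have disjoint rectangular neighbourhoods inside $R_x$, so $m(x)+m(y)\le m(x)$. This gives (a) and (b), since rectangles are compact. For (c), cover $R$ by the interiors of finitely many $R_x$ with $x\in R$.

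For (d) we use the argument of \cite[Proposition~4.3]{CCS}. Write $R_x=[a,b]\times[c,d]$. Move each finite side slightly inwards, to obtain a neighbourhood $R'=[a',b']\times[c',d']$ of $x$. A sufficiently fine interleaving gives a chain
\[
V_a\to W_{a'}\to W_{b'}\to V_b\to V_c\to W_{c'}\to W_{d'}\to V_d
\]
compatible with both sets of structure maps. Each interval summand counted by $\mu_W(R')$ is counted by $\mu_V(R_x)$. So $m_W\le m$, and equality follows by symmetry.

For (e), note that $F_R$ commutes with direct sums. The dimension of $F_R(\kk_y)$ is at most one; it is one if $y$ is interior to $R$, and zero if $y\notin R$.
\end{proof}

We have $\rank(\rho_{ts})=\mu_V([-\infty,s]\times[t,+\infty])$ for $s<t$. So $V$ is q-tame exactly when $m$ is finite everywhere, and ephemeral exactly when $m=0$.

A rectangle is \emph{rational} if its coordinates lie in $\Q\cup\{\pm\infty\}$.

\begin{lem}
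\label{lem:realize}
Let $m$ be a diagram with support $S$. Every countable subset of $S$ lies in a countable set $C\subseteq S$ such that $\bigoplus_{x\in C}\kk_x^{(m(x))}$ has diagram $m$.
\end{lem}

\begin{proof}
For each rational rectangle meeting $S$, add to the given set a point of the rectangle at which $m$ is largest. Compute the diagram $m'$ of the sum by Lemma~\ref{lem:basic}(e). Every neighbourhood of $x\in S$ contains a point $y\in C$ with $m(y)\ge m(x)$, so $m'\ge m$. If $m(x)$ is infinite, then $m'(x)\le\aleph_0\cdot m(x)=m(x)$ by Lemma~\ref{lem:basic}(a). If $m(x)$ is finite, then some punctured neighbourhood of $x$ misses $S$, so again $m'(x)\le m(x)$.
\end{proof}

\subsection{Pure submodules}

A submodule $M\subseteq V$ is \emph{pure} if $K_V(s,r)\to K_{V/M}(s,r)$ is surjective for all $s<r$. Equivalently, $\rho_{rs}^{-1}(M_r)=M_s+K_V(s,r)$.

Direct summands are pure, and so is the union of a chain of pure submodules. If $M$ is pure in $V$ and $M'/M$ is pure in $V/M$, then $M'$ is pure in $V$.

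\begin{lem}
\label{lem:pure}
If $M$ is pure in $V$, then $0\to F_R(M)\to F_R(V)\to F_R(V/M)\to0$ is exact for every $R$. Hence $\mu_V=\mu_M+\mu_{V/M}$.
\end{lem}

\begin{proof}
Restrict to the finite coordinates of $R$, and decompose $V/M$ into intervals. Each summand is generated by an element of some $K_{V/M}(s,r)$, subject only to its vanishing at $r$, where $r=+\infty$ is allowed. Lifting these generators to $K_V(s,r)$ splits the restricted sequence.
\end{proof}

\section{Interval Decomposition}
\label{sec:decomposition}

Throughout this section, $S$ is the support of a diagram satisfying (D1) and (D2).

\subsection{Lifting bars}

We construct morphisms out of a bar as follows. Let $z=(p,q)$, and let $q>s_1>s_2>\cdots$ be real numbers tending to $p$. Suppose that $u_j\in V_{s_j}$ are compatible under the structure maps, and that $\rho_{rs_j}u_j=0$ for all real $r>q$. Then there is a unique morphism $f:\kk_z\to V$ with $f_{s_j}(1)=u_j$. The next lemma supplies compatible sequences.

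\begin{lem}
\label{lem:ML}
Let $V$ be lsc and supported in $S$. Let $z=(p,q)\in S$, and let $q>s_1>s_2>\cdots$ tend to $p$. Suppose that one of the following holds.
\begin{enumerate}
\item[(1)] $r_j=t$ for all $j$, where $t$ is real and $s_1<t\le q$.
\item[(2)] $q>r_1>r_2>\cdots$ tend to $q'$, where $z'=(p',q')\in S$ is nested in $z$, and $s_1<p'$.
\item[(3)] $z$ is a peak, and the $r_j$ are real numbers decreasing strictly to $q$; if $q=+\infty$ we take $r_j=+\infty$ instead.
\end{enumerate}
Then any inverse sequence $X_1\leftarrow X_2\leftarrow\cdots$ of non-empty affine spaces, whose underlying sequence of vector spaces is $K_j=K_V(s_j,r_j)$ with the structure maps, has non-empty limit.
\end{lem}

\begin{proof}
It suffices to show that, for each $i$, the images of the $K_j$ in $K_i$ stabilize. For then the images of the $X_j$ in $X_i$ stabilize, and the stable images map onto one another.

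Put $c=s_i$. For $j>i$ consider the rectangles
\[
R_j=[s_{j+1},s_j]\times[c,r_j], \qquad R'_j=[-\infty,s_{j+1}]\times[r_{j+1},r_j],
\]
omitting $R'_j$ if $r_{j+1}=r_j$. The vanishing of $\mu_V(R_j)$ and of $\mu_V(R_j')$ says, respectively, that
\begin{equation}
\label{eq:ML}
K_j=K_V(s_j,c)+\rho_{s_js_{j+1}}K_V(s_{j+1},r_j), \qquad K_V(s_{j+1},r_j)=K_{j+1}.
\end{equation}
The second equation is automatic when $R_j'$ is omitted. Together they imply that $K_j$ and $K_{j+1}$ have the same image in $V_c$, so we must prove them for large $j$. All the rectangles lie in the compact set $[-\infty,s_{i+1}]\times[c,+\infty]\subseteq\HH$. Any sequence of points chosen from them therefore has a convergent subsequence.

In case (2), the points of $R_j$ are nested in $z$. If infinitely many $R_j$ met $S$, then (D1) would fail at $z$. Likewise $z'$ is nested in every point of $R'_j$, and if infinitely many $R_j'$ met $S$, then (D2) would fail at $z'$. Now apply Lemma~\ref{lem:basic}(c).

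In case (1), condition (D1) shows in the same way that $[s_{j+1},s_j]\times[c,t)$ misses $S$ for large $j$. So the first equation of \eqref{eq:ML} holds with $r_j$ replaced throughout by any $r\in(c,t)$. Since $V$ is lsc, $K_V(s,t)=\bigcup_{s<r<t}K_V(s,r)$ for $s<t$. Taking the union over $r$ gives the equation itself.

In case (3), suppose that infinitely many $R_j$ meet $S$. We obtain points of $S$, with first coordinates greater than $p$, converging to some $(p,q'')$ with $q''\le q$. As $z$ is a peak, $q''<q$. The points are then eventually nested in $z$, contrary to (D1). Suppose that infinitely many $R_j'$ meet $S$. We obtain points of $S$, with second coordinates greater than $q$, converging to some $(p'',q)$ with $p''\le p$. As $z$ is a peak, $p''<p$, and this contradicts (D2).
\end{proof}

\subsection{The staircase of a vector}

\begin{pro}
\label{pro:local}
Let $V$ be lsc and supported in $S$. Then every $v\in V_t$ lies in a direct summand of $V$ which is a finite direct sum of bars.
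\end{pro}

\begin{proof}
For $p\in[-\infty,t]$, let $I_p=\Ima(\rho_{tp})$. For $q\in[t,+\infty]$, let $C_q=\colim_{r<q}V_r$, so that $C_q=V_q$ when $q$ is finite, and let $Z_q=\Ker(V_t\to C_q)$. Define the \emph{staircase}
\[
\Sigma(v)=\{(p,q)\in[-\infty,t]\times[t,+\infty] \mid v\notin I_p+Z_q\}.
\]
It is a lower set of the box $[-\infty,t]\times[t,+\infty]$. By lower semicontinuity, $I_p=\bigcup_{s<p}I_s$ for $p>-\infty$, and $Z_q=\bigcup_{t\le r<q}Z_r$ for $q>t$. Hence $\Sigma(v)$ is closed in the box. It has no point with $p=t$, so it is a compact subset of $\HH$. In particular each of its points lies below a maximal one. We call the maximal points \emph{corners}.

For $z=(p,q)$ with $p<t\le q$, we have
\begin{equation}
\label{eq:dual}
z\in\Sigma(v) \iff g_t(v)\ne0 \text{ for some morphism } g:V\to\kk_z .
\end{equation}
Indeed, every such $g_t$ vanishes on $I_p+Z_q$. Conversely, if $z\in\Sigma(v)$, choose a linear form on $C_q$ which vanishes on the image of $V_p$ but not on the image of $v$. Composing it with the maps $V_s\to C_q$, for real $s\in(p,q]$, defines $g$.

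\smallskip
\emph{Step 1: every corner $z=(p,q)$ lies in $S$.}
Take $g$ as in \eqref{eq:dual}. Let $R=[a,b]\times[c,d]$ be any neighbourhood of $z$ with $b<t$. By maximality, $v\in I_b+Z_q$ and $v\in I_p+K_V(t,d)$; the latter is trivial if $d=+\infty$. Write accordingly $v=v_1+v_2=v_3+v_4$. The vector $v_1-v_3=v_4-v_2$ lies in $I_b\cap K_V(t,d)$, so it equals $\rho_{tb}u$ for some $u\in K_V(b,d)$. Since $g_t$ kills $v_2$ and $v_3$, we have $g_b(u)=g_t(v)\neq0$. But $F_R(\kk_z)=(\kk_z)_b$, so $F_R(g)\ne0$. Thus $\mu_V(R)\neq0$, and $z\in S$.

\smallskip
\emph{Step 2: there are finitely many corners.}
Corners are pairwise incomparable. If there were infinitely many, we could choose a sequence of them in which one coordinate strictly increases and the other strictly decreases. Its limit $z$ lies in $\Sigma(v)\subseteq\HH$, and hence in the closed set $S$. Either all terms are nested in $z$, contrary to (D1), or $z$ is nested in all terms, contrary to (D2).

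\smallskip
\emph{Step 3: if the corners are $z_1,\dots,z_n$, then $v=\sum_i (f_i)_t(1)$ for suitable $f_i:\kk_{z_i}\to V$.}
We use induction on $n$. If $n=0$ then $v\in I_{-\infty}+Z_t=0$. Otherwise, number the corners $z_i=(p_i,q_i)$ so that
\[
p_1<\dots<p_n<t\le q_n<\dots<q_1 .
\]
For real $r>q_1$ we have $(-\infty,r)\notin\Sigma(v)$, that is, $\rho_{rt}v=0$.

Choose $s_j,r_j$ as in Lemma~\ref{lem:ML} with $z=z_1$. Use case (1) if $n=1$, and case (2) with $z'=z_2$ if $n\ge2$. The point $(s_j,r_j)$ is below no corner, so $v\in I_{s_j}+Z_{r_j}$. Therefore
\[
X_j=\{u\in V_{s_j}\mid \rho_{r_js_j}u=\rho_{r_jt}v\}
\]
is a non-empty coset of $K_V(s_j,r_j)$. The structure maps carry $X_{j+1}$ into $X_j$, and the lemma gives a compatible sequence $u_j\in X_j$. Since $r_j\le q_1$, we have $\rho_{rs_j}u_j=\rho_{rt}v=0$ for all real $r>q_1$. So the $u_j$ define $f_1:\kk_{z_1}\to V$.

Put $w=(f_1)_t(1)$ and $v'=v-w$. Then $v'\in Z_{r_j}$ for all $j$. If $n=1$ this says $v'=0$, and we are done. Let $n\ge 2$. By \eqref{eq:hom} and \eqref{eq:dual}, every point of $\Sigma(w)$ is $\le z_1$. Hence $\Sigma(v')$ and $\Sigma(v)$ agree outside $\{y\mid y\le z_1\}$. Every point of $\Sigma(v')$ has second coordinate at most $\lim r_j=q_2$, so those which are $\le z_1$ are also $\le z_2$. The corners of $\Sigma(v')$ are thus $z_2,\dots,z_n$, and induction applies.

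\smallskip
\emph{Step 4: the bars split off.}
Choose $g_i:V\to\kk_{z_i}$ with $(g_i)_t(v)\ne0$. By \eqref{eq:hom}, $g_if_j=0$ for $i\ne j$. By Step~3, $g_if_i$ is therefore a nonzero scalar. So $(f_1,\dots,f_n):\bigoplus_i\kk_{z_i}\to V$ is a split monomorphism, and its image contains $v$.
\end{proof}

\subsection{The decomposition theorem}

We first account for all points of countable multiplicity at once. Condition (D3) then deals with what remains.

\begin{thm}
\label{thm:decomp}
If the diagram of $V$ satisfies \textup{(D1)--(D3)}, then $V$ has a barcode.
\end{thm}

\begin{proof}
We may assume that $V$ is lsc. Let $S$ be the support of $m_V$. Let $\mathcal R$ be the set of rational rectangles $R$ with $\mu_V(R)\le\aleph_0$. For each of them choose countably many vectors whose classes span $F_R(V)$, and list all the chosen vectors as $v_1,v_2,\dots$.

Direct summands of $V$ are lsc and supported in $S$. We may therefore apply Proposition~\ref{pro:local} repeatedly, each time to the component of the next $v_n$ in a complement of the bars already split off. This gives a family $\mathcal B_0$ of submodules, each isomorphic to a bar, whose sum is direct and contains every $v_n$. The sum is the union of a chain of summands, so it is pure.

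By Zorn's lemma, enlarge $\mathcal B_0$ to a maximal family of submodules isomorphic to bars whose sum $M$ is direct and pure. Put $Q=V/M$. Both $M$ and $Q$ are lsc, and by Lemma~\ref{lem:pure} both are supported in $S$. For $R\in\mathcal R$, the surjection $F_R(V)\to F_R(Q)$ kills a spanning set, so $F_R(Q)=0$. Hence $m_V$ is uncountable at every point of the support of $m_Q$.

Suppose that $Q\neq0$. Proposition~\ref{pro:local} gives a split monomorphism $f:\kk_z\to Q$ for some $z=(p,q)$. Then $m_Q(z)\ne0$, so $z$ is a peak of $S$ by (D3). Choose $s_j,r_j$ as in case (3) of Lemma~\ref{lem:ML}. Let $X_j$ be the set of lifts of $f_{s_j}(1)\in K_Q(s_j,r_j)$ to $K_V(s_j,r_j)$. It is non-empty by purity, and it is a coset of $K_M(s_j,r_j)$. The lemma, applied to $M$, gives a compatible sequence $u_j\in X_j$.

Given $j$ and a real $r>q$, choose $l\ge j$ with $r_l\le r$. Then $\rho_{rs_j}u_j=\rho_{rs_l}u_l=0$. So the $u_j$ define a lift $\tilde f:\kk_z\to V$ of $f$. Its image is isomorphic to $\kk_z$ and meets $M$ trivially. Also $M\oplus\Ima\tilde f$ is pure in $V$, because $\Ima f$ is a summand of $Q$. This contradicts maximality. Hence $V=M$.
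\end{proof}

\section{Obstructions to Decomposition}
\label{sec:obstructions}

\subsection{Attaching bars to a convergent sequence}
\label{subsec:P}

All our counterexamples come from one construction. It is modelled on Pr\"ufer's $p$-group with elements of infinite height (see~\cite{Fuchs}), and on Webb's product example~\cite{Webb} (see also \cite{CSGO,Lerch}).

Let $z=(p,q)\in\HH$. Let $x_n=(p_n,q_n)$, $n\geq1$, be distinct points converging in $\HH$ to some $w\le z$, none of them equal to $w$ or $z$. Suppose that a real number $t$ satisfies $p,p_n<t<q,q_n$ for all $n$. Let $\xi_n:E\to G_n$ be linear maps. Define
\[
P\subseteq(\kk_z\otimes E)\times\prod_n(\kk_{x_n}\otimes G_n)
\]
by letting $P_s$ consist of the elements $(e,(y_n))$ such that $y_n=\xi_n(e)$ for all but finitely many of the $n$ with $p_n<s\le q_n$.

To see that $P$ is a submodule, let $s\le s'$. If $s\le p$, then elements of $P_s$ have $e=0$ and finitely many nonzero $y_n$. If $s'>q$, then only finitely many $n$ have $q_n\ge s'$, so there is no condition at $s'$. If $p<s\le s'\le q$, then $p_n<s$ for almost all $n$, so the condition at $s$ implies the condition at $s'$.

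There is an exact sequence
\begin{equation}
\label{eq:P}
0\to B\to P\to\kk_z\otimes E\to0, \qquad B=\bigoplus_n\kk_{x_n}\otimes G_n,
\end{equation}
so $P$ is lsc. The submodule $B$ is pure. Indeed, for real $r$ the space $K_{\kk_z\otimes E}(s,r)$ is zero unless $r>q$. In that case we may take any lift and set to zero the finitely many coordinates with $q_n\ge r$.

We record two formulas, each involving only finitely many coordinates:
\begin{equation}
\label{eq:imker}
\begin{aligned}
\Ima(\rho_{ts})&=\{(e,y)\in P_t\mid y_n=0\text{ whenever }p_n\ge s\} &&(p<s\le t),\\
\Ker(\rho_{rt})&=\{(e,y)\in P_t\mid y_n=0\text{ whenever }q_n\ge r\} &&(q<r<+\infty).
\end{aligned}
\end{equation}

\subsection{Necessity of the conditions}

\begin{thm}
\label{thm:converse}
If a diagram $m$ violates one of \textup{(D1)--(D3)}, then some module with diagram $m$ is not a direct sum of indecomposables in $\Ob$.
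\end{thm}

\begin{proof}
Let $S$ be the support, and suppose that a condition fails at $z=(p,q)$. There are points $x_n=(p_n,q_n)\in S$ converging to some $w\le z$, as in one of three cases.
\begin{enumerate}
\item[(1)] Each $x_n$ is nested in $z$, and $p_n\to p$.
\item[(2)] The point $z$ is nested in each $x_n$, and $q_n\to q$.
\item[(3)] $m(z)$ is uncountable, $w=z$, and either all $p_n>p$ or all $q_n>q$.
\end{enumerate}
Choose $t$ strictly between $p$ and the second coordinate of $w$. After passing to a subsequence we are in the setting of Section~\ref{subsec:P}.

Take $G_n=\kk$. In cases (1) and (2), take $E=\kk$ and $\xi_n=1$. In case (3), take a subspace $E\subseteq\kk^{\mathbb N}$ of dimension $\aleph_1$ containing no nonzero finitely supported sequence, and let the $\xi_n$ be the coordinates. Such a subspace exists because $\kk^{\mathbb N}$ has uncountable dimension.

By Lemma~\ref{lem:realize}, there is a direct sum of bars $B'$ such that $B\oplus(\kk_z\otimes E)\oplus B'$ has diagram $m$. By Lemma~\ref{lem:pure}, the lsc module $V=P\oplus B'$ also has diagram $m$.

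\smallskip
\emph{Step 1: $V$ is not a direct sum of bars.}
For any module we define a descending chain of subspaces $A_j$ at the index $t$. If all $p_n>p$, let $A_j=\Ima(\rho_{ts_j})$, where $t>s_1>s_2>\cdots$ tend to $p$. Otherwise let $A_j=\Ker(\rho_{r_jt})$, where $r_1>r_2>\cdots$ are real and tend to $q$. Put $A_\infty=\bigcap_jA_j$.

By \eqref{eq:imker}, $A_j(P)$ has finite codimension and $A_j(P)+B_t=P_t$. An element of $A_\infty(P)$ has all $y_n=0$. So $\xi_n(e)=0$ for almost all $n$, which forces $e=0$. Thus $A_\infty(P)=0$.

Suppose that $V$ is a direct sum of bars. Then $V_t$ has a basis such that each $\Ima(\rho_{ts})$ and each $\Ker(\rho_{rt})$ is spanned by basis vectors.

In case (1), let $Y=\bigcup_{t\le r<q}\Ker(\rho_{rt})$. In case (2), let $Y=\bigcup_{s<p}\Ima(\rho_{ts})$. In both cases $Y(P)$ contains $B_t$, by the nesting, and its elements have $e=0$. So $Y(P)=B_t$. The basis shows that
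\[
\bigcap_j(A_j+Y)=A_\infty+Y
\]
for $V$, and hence for its summand $P$. But for $P$ the left side is $P_t$ and the right side is $B_t$, a contradiction.

In case (3), let $L_j$ be the span of the basis vectors outside $A_j(V)$. Then $P_t$ is the union of the subspaces $P_t\cap(L_j+A_\infty(V))$. The $j$th of these meets $A_j(P)$ in $A_\infty(P)=0$, so it is finite-dimensional. Thus $P_t$ has countable dimension, although it maps onto $E$. This is again a contradiction.

\smallskip
\emph{Step 2: a summand $U$ of $V$ which has no bar as a summand is zero.}
There are morphisms
\[
U\xrightarrow{\alpha}B'\xrightarrow{\beta}U, \qquad U\xrightarrow{\gamma}P\xrightarrow{\delta}U, \qquad \beta\alpha+\delta\gamma=1_U .
\]
Consider a component $\kk_x\to\kk_y$ of $\alpha\beta$ between two summands of $B'$. If $x=y$ it is zero, since otherwise $\kk_x$ would be a summand of $U$. By \eqref{eq:hom}, it therefore vanishes unless $y\le x$ and $y\neq x$.

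Fix a rectangle $R$. The map $F_R(\alpha\beta)$ fixes no nonzero vector, as one sees by considering a maximal $x$ among the finitely many at which the vector has a nonzero component. If $F_R(\beta\alpha)$ fixes $u$, then $F_R(\alpha\beta)$ fixes $F_R(\alpha)u$. So $F_R(\alpha)u=0$, and then $u=0$. In other words, $F_R(\delta\gamma)=1-F_R(\beta\alpha)$ is injective. Hence $\mu_U\le\mu_P$, and $U$ is supported in $\{w,z,x_1,x_2,\dots\}$.

Suppose that $m_U(x_n)\ne0$. Take a neighbourhood $R$ of $x_n$ missing the other points of this set. The bar $\kk_{x_n}$ is a summand of $P$, split by the coordinate $y_n$, and $F_R(P)=F_R(\kk_{x_n})=\kk$. Since $F_R(U)\neq0$, both $F_R(\gamma)$ and $F_R(\delta)$ are isomorphisms. The composite $\kk_{x_n}\to P\to U\to P\to\kk_{x_n}$ is then nonzero, so $\kk_{x_n}$ is a summand of $U$. This is excluded.

So $U$ is supported in $\{w,z\}$, and its diagram satisfies (D1)--(D3). By Theorem~\ref{thm:decomp}, the lsc module $U$ is a direct sum of bars. Hence $U=0$.

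\smallskip
A decomposition of $V$ into indecomposables in $\Ob$ would give one into indecomposable lsc modules. By Step~2 these would be bars, which Step~1 rules out.
\end{proof}

\section{Complete Invariants}
\label{sec:complete}

\subsection{When the diagram suffices}

\begin{thm}
\label{thm:complete}
All modules with a given diagram $m$ are ob-isomorphic if and only if $m$ satisfies \textup{(U)}. They then have barcode $m$.
\end{thm}

\begin{proof}
Assume (U). The limit of a sequence violating (D1) or (D2) would be a point of the support $S$ which is not a peak. So (D1)--(D3) hold, and any module with diagram $m$ has a barcode $n$. By Lemma~\ref{lem:basic}(e) we have $n\le m$, and
\[
m(z)\le n(z)+\sum_{y\in N\setminus\{z\}}m(y)
\]
for every neighbourhood $N$ of $z$. If $m(z)$ is finite, we can make the sum zero. If $m(z)$ is infinite, we can make it smaller than $m(z)$. Either way $n(z)=m(z)$.

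Conversely, assume that all modules with diagram $m$ are ob-isomorphic. By Lemma~\ref{lem:realize} they have a barcode $n$, which is unique. Applying that lemma to each singleton $\{z\}\subseteq S$ shows that $n=m$. By Theorem~\ref{thm:converse}, condition (D3) holds.

Fix $z\in S$, and let $\lambda=\min_N\sum_{y\in N\setminus\{z\}}m(y)$. Lemma~\ref{lem:basic}(e) gives $\lambda\le m(z)$. Delete all copies of $\kk_z$ from the barcode. This changes the ob-isomorphism class, so it must change the diagram. The new diagram agrees with $m$ away from $z$, and takes the value $\lambda$ at $z$. Hence $\lambda<m(z)$.

If $z$ is isolated in $S$, it is a peak. If not, then $\lambda$ is infinite, so $m(z)$ is uncountable, and $z$ is a peak by (D3).
\end{proof}

\begin{exa}
If all multiplicities are countable, then (U) says that the support is discrete. In general, accumulation points are allowed. Give multiplicity one to each $(-1/n,1)$, and an infinite multiplicity $\kappa$ to $(0,1)$. Every module with this diagram has a barcode. The diagram determines the module exactly when $\kappa$ is uncountable.
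\end{exa}

\begin{rem}
No other Serre quotient of $\Pers$ does better. Suppose that the diagram is an isomorphism invariant in $\Pers/\mathcal S$. Objects of $\mathcal S$ then have diagram zero, so they are ephemeral, and $\Pers\to\Ob$ factors through $\Pers/\mathcal S$. Hence (D1)--(D3) remain necessary for interval decomposition in $\Pers/\mathcal S$, and (U) remains necessary for completeness.
\end{rem}

\subsection{Interleaving distance zero}

Call a diagram \emph{bounded} if its support is a bounded subset of $\R^2$. For such diagrams Lemma~\ref{lem:basic}(d) has a converse, which lets us restate our results in metric terms.

\begin{lem}
\label{lem:bounded}
If $V$ and $W$ have the same bounded diagram $m$, then $\inter(V,W)=0$.
\end{lem}

\begin{proof}
Take $V,W$ to be lsc. By Lemma~\ref{lem:basic}(c), the maps $\rho_{ts}$ with $s<t$ vanish when $s$ is sufficiently negative or $t$ is sufficiently large. So both modules vanish outside a bounded interval.

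Given $\epsilon>0$, choose a grid $t_i=t_0+i\epsilon$, $i\in\Z$, avoiding the coordinates of the countably many isolated points of the support. The module $V$ is $\epsilon$-interleaved with the step module equal to $V_{t_i}$ on $[t_i,t_{i+1})$. This is a direct sum of interval modules on intervals $[t_i,t_{j+1})$ with $i\le j$. For $i<j$, the multiplicity of the type $(i,j)$ is $\mu_V(R_{ij})$, where $R_{ij}=[t_{i-1},t_i]\times[t_j,t_{j+1}]$. The same holds for $W$.

Call $(i,j)$ \emph{short} if $j-i\le2$. Add $\kappa$ summands of each short type to both step modules, where $\kappa$ is an infinite cardinal exceeding all multiplicities. This moves each module by at most $2\epsilon$. Call a remaining type \emph{heavy} if $m$ takes an infinite value on $R_{ij}$, and \emph{light} otherwise.

A light cell contains finitely many points of the support, all in its interior. Subdividing it gives $\mu_V(R_{ij})=\sum_{x\in R_{ij}}m(x)=\mu_W(R_{ij})$. So the light summands match exactly.

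In a heavy cell, choose $x$ where $m$ is largest. Then $\mu_V(R_{ij})\le m(x)$. The cells containing $x$ form a neighbourhood of $x$, so $\mu_W\ge m(x)$ on one of them, and its type is heavy or short. Thus each heavy or short type has an equal or adjacent such type whose multiplicity for $W$ is infinite and at least the given multiplicity for $V$. As each type has finitely many neighbours, the heavy and short summands for $V$ inject into those for $W$, with endpoints moving by at most $\epsilon$. By symmetry there is such an injection in the other direction. The Schr\"oder--Bernstein construction gives a bijection which agrees at each element with the first injection or with the inverse of the second.

The enlarged step modules are therefore $\epsilon$-interleaved, and $\inter(V,W)\le7\epsilon$.
\end{proof}

Together with Theorems~\ref{thm:decomp}, \ref{thm:converse} and~\ref{thm:complete}, this gives the following extension of \cite[Theorem~4.5]{CCS}.

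\begin{cor}
If $m_V$ satisfies \textup{(U)} and $W$ is any module, the following are equivalent:
\begin{enumerate}
\item[(a)] $V$ and $W$ are ob-isomorphic;
\item[(b)] $\inter(V,W)=0$;
\item[(c)] $m_V=m_W$.
\end{enumerate}
Now let $V$ be any module with bounded diagram. Every module at distance zero from $V$ is ob-isomorphic to $V$ if and only if $m_V$ satisfies \textup{(U)}. Every such module has a barcode if and only if $m_V$ satisfies \textup{(D1)--(D3)}.
\qed
\end{cor}

\subsection{Additive invariants}

Countable abelian $p$-groups need not be sums of indecomposables, but Ulm's theorem still classifies them by a family of multiplicities. One might hope for a similar refinement of the persistence diagram. We end by showing that there is none.

A cardinal-valued isomorphism invariant $\chi$ is \emph{additive} if $\chi(V\oplus W)=\chi(V)+\chi(W)$. Let $m_0$ be the diagram equal to $\aleph_0$ at the points
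\[
z=(-2,2), \qquad x_n=(p_n,q_n)=(-2+1/n,\;2-1/n) \quad (n\ge1),
\]
and zero elsewhere. The proof below uses the standard encoding of modules by systems of subspaces (compare~\cite{Brenner}). Attaching the subspaces along disjoint subsequences is in the spirit of Pierce's examples over commutative regular rings~\cite{Pierce}.

\begin{thm}
\label{thm:wild}
For each finitely generated $\kk$-algebra $\Lambda$ there is an additive functor $L\mapsto P(L)$ from $\Lambda$-modules to persistence modules with the following properties.
\begin{enumerate}
\item[(a)] $P(L)$ and $P(L')$ are ob-isomorphic only if $L\cong L'$.
\item[(b)] If $\dim L=\aleph_0$, then $P(L)$ has diagram $m_0$, and each $P(L)_s$ has countable dimension.
\end{enumerate}
In particular there is such a module $V$, with diagram $m_0$, which is isomorphic to $V^{\oplus3}$ but not ob-isomorphic to $V^{\oplus2}$. Every additive invariant takes the same value on $V$ and $V^{\oplus 2}$.
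\end{thm}

\begin{proof}
Let $a_1,\dots,a_g$ generate $\Lambda$, and put $l=g+3$. In $E=L\oplus L$, let $E_1,\dots,E_l$ be the two summands followed by the graphs of $1,a_1,\dots,a_g$. For $n\equiv i \pmod l$, let $\xi_n$ be the projection of $E$ onto $G_n=E/E_i$. Let $P(L)$ be the module of Section~\ref{subsec:P}, with $t=0$. This is an additive functor. Each $G_n$ has the same dimension as $L$, so (b) follows from \eqref{eq:P} and Lemmas~\ref{lem:pure} and~\ref{lem:basic}(e).

In $P(L)_0$, the subspace $\Ima(\rho_{0p_n})$ is defined by $y_j=0$ for $j\le n$. The subspace $\Ker(\rho_{q_n0})$ is defined by $e=0$ and $y_j=0$ for $j\ge n$. Therefore
\[
\{e=0\}=\bigcup_n\Ker(\rho_{q_n0}), \qquad \{y_n=0\}=\Ima(\rho_{0p_n})+\Ker(\rho_{q_n0}).
\]
Since the modules are lsc, an ob-isomorphism from $P(L)$ to $P(L')$ is an isomorphism, and so it respects these subspaces. By the first formula it induces an isomorphism $E\to E'$.

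A vector $e$ lies in $E_i$ exactly when its lifts to $P(L)_0$ satisfy $y_n=0$ for almost all $n\equiv i \pmod l$. By the second formula, $E_i$ is therefore carried onto $E_i'$. The first three subspaces force the isomorphism $E\to E'$ to have the form $\psi\oplus\psi$. The others force $\psi$ to commute with $a_1,\dots,a_g$. This proves (a).

Finally, let $\Lambda$ be the Leavitt algebra with generators $b_1,b_2,b_3,c_1,c_2,c_3$ and relations $b_ic_j=\delta_{ij}$ and $\sum_ic_ib_i=1$. It has dimension $\aleph_0$, and as modules $\Lambda\cong\Lambda^{3}$ but $\Lambda\not\cong\Lambda^{2}$ (\cite{Leavitt}; see also~\cite{AAS}). Take $V=P(\Lambda)$. If $\chi$ is additive, then $\chi(V)=3\chi(V)$. So $\chi(V)$ is zero or infinite, and $\chi(V^{\oplus2})=\chi(V)$.
\end{proof}

\end{document}
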